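# An exact Morse index formula and a classification of spike solutions for polyharmonic Lane–Emden problems with large exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(-\Delta)^m u=u_+^p$ on a smooth bounded domain in $\mathbb R^{2m}$, with Dirichlet or Navier conditions, as $p\to\infty$. The $k$-spike solutions are shown to be in bijection with the critical points of a function of the spike positions. This function is explicit up to an error that is exponentially small in every $C^r$ norm. Its Hessian gives the Morse index and the nullity exactly, with no nondegeneracy assumption. Existence, local uniqueness and exponentially accurate asymptotics follow. For the biharmonic Dirichlet problem on strictly star-shaped domains, we also prove the uniform energy bound that earlier work assumes.

## 1. Introduction

Let $m\ge1$ and $n=2m$, and let $\Omega\subset\mathbb R^n$ be a smooth bounded domain. We consider
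$$(-\Delta)^m u=u_+^p\quad\text{in }\Omega,\qquad u\not\equiv0,\tag{P}$$
with either Dirichlet conditions $\partial_\nu^iu=0$ or Navier conditions $\Delta^iu=0$ on $\partial\Omega$, for $0\le i<m$.

Let $G$ be the Green function and $\mathsf G$ the Green operator. Let $\mathcal H\subset H^m(\Omega)$ be the usual energy space, so that $(\mathsf Gf,\phi)_{\mathcal H}=\int f\phi$. Solutions are the nonzero critical points of
$$J(u)=\tfrac12\|u\|_{\mathcal H}^2-\tfrac1{p+1}\int_\Omega u_+^{p+1}.$$
We write $\operatorname{ind}u$ and $\operatorname{null}u$ for the index and nullity of $J''(u)$, and $n_+,n_-,n_0$ for the inertia indices of a symmetric matrix. Put
$$E(u)=p\int_\Omega u_+^{p+1},\qquad \gamma=\tfrac12(n-1)!\,|S^n|,\qquad E_*=2n\gamma e,$$
$$g(x,y)=\gamma G(x,y)=\log\frac1{|x-y|}+h(x,y).$$
On the space $\mathcal C_k$ of $k$-tuples of distinct points of $\Omega$, define
$$g_{jj}(\xi)=h(\xi_j,\xi_j),\quad g_{jl}(\xi)=g(\xi_j,\xi_l)\ \ (l\ne j),\quad \psi_j=\sum_l g_{jl},\quad \Psi=\sum_j\psi_j,\quad \Theta=\sum_j\psi_j^2 .$$
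Thus $\Psi$ is the Kirchhoff–Routh function. For $m=2$ it is $8\pi^2$ times the function $\Psi_k$ of [LPTW], and $E_*=64\pi^2e$.

### 1.1. Known results

**The case $m=2$, Dirichlet conditions.** Santra and Wei [SW] proved that solutions with bounded $E$ concentrate at a critical point $\xi^*$ of $\Psi$. Under the same energy assumption, Liang, Peng, Tian and Wang [LPTW] proved
$$k+n_+(D^2\Psi(\xi^*))\le\operatorname{ind}u\le\operatorname{ind}u+\operatorname{null}u\le k+(n_++n_0)(D^2\Psi(\xi^*)).\tag{1.1}$$
This determines the index when $\xi^*$ is nondegenerate. They also computed the peak heights up to $O(p^{-2+\delta})$ and, for nondegenerate $\xi^*$, the peak positions up to $O(1/p)$. They left local uniqueness and the Navier problem open.

**The case $m=1$.** Existence is due to [EMP], quantization to [DIP, DGIP, Th], and a priori bounds to [KS]. Nondegeneracy and single-spike local uniqueness are in [GILY]. Ianni, Luo and Yan [ILY] proved (1.1), and multi-spike local uniqueness at nondegenerate $\xi^*$. They use degree theory because derivatives of the Lyapunov–Schmidt remainder are hard to control. Guo and Pu [GP] treat the planar system. They represent bounded-energy solutions by zeros of reduced equations and, at nondegenerate $\xi^*$, find the index and the positions up to $O(p^{-2})$.

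**Navier conditions, $m\ge2$.** Least energy solutions for $m=2$ are studied in [Ta, BEG]. Uniform $L^\infty$ bounds on strictly convex domains are proved in [DD].

### 1.2. New results

Put $\kappa=n/(p-1)$. For $\xi$ in a compact subset of $\mathcal C_k$ and small $|\kappa|$, the system
$$s_j=\sum_{l=1}^k g_{jl}(\xi)\,e^{\kappa(s_j-s_l)},\qquad j=1,\dots,k,\tag{1.2}$$
has a unique solution $s(\xi,\kappa)$ in any fixed large ball, by the contraction principle. The solution is real-analytic, and $s_j(\xi,0)=\psi_j(\xi)$. Define
$$\Psi^\kappa(\xi)=\sum_{j=1}^k\frac{1-e^{-2\kappa s_j(\xi,\kappa)}}{2\kappa}=\Psi(\xi)-\kappa\,\Theta(\xi)+O(\kappa^2).\tag{1.3}$$
The expansion uses $\sum_js_j=\Psi+O(\kappa^2)$, which follows from $g_{jl}=g_{lj}$.

In §2.3 we define a radial profile $Z_p$ and numbers $\varepsilon\asymp e^{-p/(2n)}$ and $\bar M\to\sqrt e$. They depend only on $n$ and $p$. For a local maximum point $x_j$ of $u$, write
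$$M_j=u(x_j),\qquad \delta_j=(pM_j^{p-1})^{-1/n},\qquad w_j(z)=p\Big(\frac{u(x_j+\delta_jz)}{M_j}-1\Big).\tag{1.4}$$

**Theorem 1.** *Let $m\ge1$, with Dirichlet or Navier conditions.*

**(a)** *Every sequence of solutions with $p\to\infty$ and bounded $E$ has a subsequence along which $E\to kE_*$ for some $k\ge1$. Along it, the solutions have $k$ peaks converging to a critical point of $\Psi$. For each $k$, the set $\operatorname{Crit}\Psi\subset\mathcal C_k$ is compact.*

*Now fix $k$, a number $0<\theta<1/(2n)$, and a permutation-invariant open set $\mathcal U$ with $\operatorname{Crit}\Psi\subset\mathcal U\Subset\mathcal C_k$. For large $p$ there are permutation-invariant maps $\xi\mapsto u_\xi\in\mathcal H$ and $\Phi_p:\mathcal U\to\mathbb R$ with the following properties.*

**(b)** *For every $r$, $\ \|\Phi_p-\Psi^\kappa\|_{C^r(\mathcal U)}=O(e^{-\theta p})$.*

**(c)** *The map $\xi\mapsto u_\xi$ is a bijection from the critical points of $\Phi_p$, modulo permutations, onto the set of all solutions of* (P) *with $|E(u)/E_*-k|\le\frac12$.*

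**(d)** *At every critical point $\xi$ of $\Phi_p$,*
$$\operatorname{ind}u_\xi=k+n_+(D^2\Phi_p(\xi)),\qquad \operatorname{null}u_\xi=n_0(D^2\Phi_p(\xi)).$$

**(e)** *With $s=s(\xi,\kappa)$, the peaks of such a solution satisfy*
$$|x_j-\xi_j|=O(e^{-2\theta p}),\qquad M_j=\bar Me^{-\kappa s_j}+O(e^{-\theta p}),\qquad \delta_j=\varepsilon e^{s_j}\big(1+O(e^{-\theta p})\big).$$
*Moreover $|w_j-Z_p|\le Ce^{-\theta p}(1+|z|)$ for $|z|\le d_0/\delta_j$, where $d_0>0$ is fixed.*

Since $\Phi_p\to\Psi$ in $C^2$, part (d) contains (1.1). In the next statement, "solutions near $\xi^*$" are the solutions in (c) whose peaks lie in a small fixed neighbourhood of $\xi^*$.

**Corollary 2.** *Let $\xi^*\in\operatorname{Crit}\Psi$, put $i_*=k+n_+(D^2\Psi(\xi^*))$, and let $p$ be large.*

1. *Suppose $\xi^*$ is nondegenerate. Then there is exactly one solution near $\xi^*$, and it is nondegenerate with index $i_*$. Its peaks lie at $\xi(\kappa)+O(e^{-\theta p})$, where the critical point*
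$$\xi(\kappa)=\xi^*+\kappa\,D^2\Psi(\xi^*)^{-1}\nabla\Theta(\xi^*)+\cdots$$
*of $\Psi^\kappa$ is a convergent power series in $\kappa$.*

2. *Suppose that near $\xi^*$ the set $\operatorname{Crit}\Psi$ is a manifold $\mathcal M$ with $T_{\xi^*}\mathcal M=\ker D^2\Psi(\xi^*)$. If $\xi^*$ is not critical for $\Theta|_{\mathcal M}$, there is no solution near $\xi^*$. If it is a nondegenerate critical point of $\Theta|_{\mathcal M}$, there is exactly one. That solution is nondegenerate, with index $i_*+n_-(D^2(\Theta|_{\mathcal M})(\xi^*))$.*

3. *Suppose $\ker D^2\Psi(\xi^*)=\mathbb Rv$ with $v\neq0$, and put $\tau=\partial_v^3\Psi(\xi^*)\,\partial_v\Theta(\xi^*)$. If $\tau<0$, there is no solution near $\xi^*$. If $\tau>0$, there are exactly two. They are nondegenerate, with indices $i_*$ and $i_*+1$.*

For the problem of [SW, LPTW] on strictly star-shaped domains, no energy assumption is needed.

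**Theorem 3.** *Let $m=2$, with Dirichlet conditions, and assume $x\cdot\nu>0$ on $\partial\Omega$. There are $C$ and $p_0$ such that $E(u)\le C$ for every solution of* (P) *with $p\ge p_0$.*

On such domains Theorem 1 therefore describes all solutions for large $p$. If $\Psi$ is a Morse function on every $\mathcal C_k$, their number is exactly the finite sum $\sum_k\#\operatorname{Crit}(\Psi|_{\mathcal C_k})/k!$.

To my knowledge, parts (b) and (d) of Theorem 1 and parts 2 and 3 of Corollary 2 are new for every $m$, including $m=1$. Parts (c) and (e), Corollary 2(1) and Theorem 3 are new in order four and higher. The concentration statement in (a) was known for $m=1$, and for $m=2$ with Dirichlet conditions.

**Method.** Using the exact radial profile makes the error exponentially small. Moving the spikes by diffeomorphisms shows that all derivatives of $\Phi_p$ grow at most polynomially in $p$. Interpolating between these two facts gives (b).

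Exact radial profiles, and the transport of a peak by a local translation, are also used in the plane in [GP]. The selection of peaks in §3 is Druet's procedure, as used in [DIP, SW]. The comparison argument in §6 is modelled on [GILY, LPTW]. Lemma 9(ii) localizes an idea of [KS].

## 2. Preliminaries

We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Constants do not depend on $p$.

### 2.1. The Green function

The function $h$ is symmetric, smooth on $\Omega\times\bar\Omega$, and real-analytic on $\Omega\times\Omega$. Moreover
$$|g(x,y)|\le C\log(2+|x-y|^{-1}),\qquad |\nabla_xg(x,y)|\le C|x-y|^{-1}.\tag{2.1}$$
For Dirichlet conditions these are Krasovskiĭ's estimates [GGS, Ch. 4]. For Navier conditions they follow by composing $m$ Green functions of $-\Delta$.

The function $\nabla_xh(\cdot,y)$ is polyharmonic. By (2.1), its modulus has mean at most $C/d(x)$ on $B(x,d(x))$. Interior estimates give
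$$|\nabla_xh(x,y)|\le C/d(x).\tag{2.2}$$

For $D=\mathbb R^n$ put $g_D=-\log|x-y|$. For $D=\{x_n>0\}$ put $A=(1+4x_ny_n/|x-y|^2)^{1/2}$ and
$$g_D=\log A\quad\text{(Navier)},\qquad g_D=\int_1^A(1-t^{-2})^{m-1}\frac{dt}t\quad\text{(Dirichlet)}.$$
These are $\gamma$ times the half-space Green functions, by odd reflection and by Boggio's formula [GGS, Ch. 2]. In every case put $h_D=g_D+\log|x-y|$.

**Lemma 4.**

(i) *Let $r\to0$ and $d(x_0)\ge r$, where $x_0$ may vary. Along a subsequence, $(\Omega-x_0)/r$ tends to a set $D$ which is $\mathbb R^n$ or a half-space, and*
$$r(\nabla_xh)(x_0+rx,x_0+ry)\to\nabla_xh_D(x,y)\quad\text{locally uniformly on }D\times D.$$

(ii) *Let $I$ be finite and nonempty, with $|I|\ge2$ if $D=\mathbb R^n$. There are no distinct points $y_i\in D$ and weights $M_i>0$ such that*
$$M_i\nabla_xh_D(y_i,y_i)+\sum_{j\ne i}M_j\nabla_xg_D(y_i,y_j)=0\qquad\text{for all }i\in I.\tag{2.3}$$

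(iii) *The set $\operatorname{Crit}\Psi$ is compact.*

*Proof.* (i) If $D=\mathbb R^n$, use (2.2). Otherwise let $y_r\to y\in D$. The functions $g(x_0+r\,\cdot,x_0+ry_r)$ vanish on the boundary and have gradient at most $C/|\cdot-y_r|$. By the local estimates of [ADN], a subsequence converges in $L^1_{loc}$, and smoothly up to the boundary away from $y$.

The limit differs from $g_D(\cdot,y)$ by a polyharmonic function $v$ with homogeneous boundary conditions and at most logarithmic growth. The scale-invariant estimate
$$\sup_{B_R\cap D}|\nabla v|\le CR^{-1}\sup_{B_{2R}\cap D}|v|$$
gives $v=0$. The rescaled regular parts are polyharmonic and converge in $L^1_{loc}$, so they converge smoothly.

(ii) Equation (2.3) says that $(y_i)$ is a critical point of
$$\sum_iM_i^2h_D(y_i,y_i)+\sum_{i\ne j}M_iM_jg_D(y_i,y_j).$$
In $\mathbb R^n$ this function has negative derivative under dilation. In the half-space it has positive derivative under translation by $e_n$, because $A$ increases and $h_D(y,y)=\log y_n+\text{const}$.

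(iii) Otherwise there are critical points for which $r=\min_{i,\,j\ne i}\{d(\xi_i),|\xi_i-\xi_j|\}$ tends to $0$. Rescale by $r$ around a point attaining the minimum. By (2.1), points escaping to infinity contribute nothing to the limit equations. The remaining points satisfy (2.3) with $M_i=1$, contradicting (ii). ∎

### 2.2. The limit problem

Put
$$Lf(z)=\frac1\gamma\int_{\mathbb R^n}\log\frac1{|z-y|}f(y)\,dy,\qquad L_0f=Lf-Lf(0),$$
so that $(-\Delta)^mLf=f$. Uniformly over $|f|\le\langle y\rangle^{-n-1/2}$, the gradient $\nabla Lf$ is Hölder continuous and
$$|Lf|\le C\log(2+|z|),\qquad|\nabla Lf|\le \frac C{\langle z\rangle},\qquad Lf+\frac{\log|z|}\gamma\int f\to0\ \text{ as }|z|\to\infty.\tag{2.4}$$

Let $a^m=2^nn!$ and
$$Z=-n\log(1+|z|^2/a),\qquad Y_0=\frac{a-|z|^2}{a+|z|^2}=1+\frac{z\cdot\nabla Z}n .$$
We use the classification theorem of [WX, M]: every solution of $(-\Delta)^mw=e^w$ in $\mathbb R^n$ with $e^w\in L^1$ and $w=o(|z|^2)$ has the form $Z(t(z-z_0))+n\log t$.

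Stereographic projection carries $e^Zdz$ to $n!$ times the surface measure of $S^n$. Hence
$$\int e^Z=2n\gamma,\qquad \int e^ZY_0^2=\frac{2n\gamma}{n+1},\qquad Z=L_0e^Z.$$
On spherical harmonics of degree $l\ge1$, the kernel $-\gamma^{-1}\log|\sigma-\sigma'|$ has eigenvalue $1/(l(l+1)\cdots(l+n-1))$ [B]. Put $\lambda_l=\binom{l+n-1}{n}$. The pullback $Y$ of such a harmonic then satisfies $\lambda_lL[e^ZY]=Y-Y(\infty)$. So if $\phi=\text{const}+Lq$ and $|q|\le C\langle y\rangle^{-n-1/2}$, then
$$\lambda_l\int e^ZY\phi=\int q\,\big(Y-Y(\infty)\big).\tag{2.5}$$
The harmonics of degree one pull back to $\mathcal Y=\operatorname{span}\{Y_0,\partial_1Z,\dots,\partial_nZ\}$.

**Lemma 5.** *Let $\phi$ be continuous with at most logarithmic growth, and let $0\le\lambda\le1$. Let $\vartheta\in C_c^\infty$ satisfy $\int\vartheta=\int\vartheta\phi=0$. Suppose $\phi=\text{const}+Lq$, where $q=\lambda e^Z\phi+\vartheta$.*

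(i) *If $\int q=0$, then $\vartheta=0$. Moreover $\phi$ is constant if $\lambda=0$, is zero if $0<\lambda<1$, and lies in $\mathcal Y$ if $\lambda=1$.*

(ii) *If $\lambda=1$, $\vartheta=0$, $\phi(0)=0$ and $\nabla\phi(0)=0$, then $\phi=0$.*

*Proof.* (i) Expand $\phi=\sum_{l\ge0}\phi_l$ in $L^2(e^Z)$. By (2.5), $e^{-Z}\vartheta=\sum_l(\lambda_l-\lambda)\phi_l$, where $\lambda_0=0$. The two conditions on $\vartheta$ give $\lambda\phi_0=0$ and $\sum_{l\ge1}(\lambda_l-\lambda)\|\phi_l\|^2=0$. Since $1=\lambda_1<\lambda_2<\cdots$, the claim follows.

(ii) Taking $Y=Y_0$ in (2.5) gives $\int q=0$. So $\phi\in\mathcal Y$, and the conditions at $0$ force $\phi=0$. ∎

### 2.3. The exact radial profile

Let $F_p(t)=(1+t/p)_+^p$. For each fixed integer $i$ and large $p$,
$$w\le-(2n-\tfrac18)\log\langle z\rangle+C\quad\Longrightarrow\quad(1+w/p)_+^{p-i}\le e^{(1-i/p)w}\le C\langle z\rangle^{-n-7/4}.\tag{2.6}$$

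Let $X$ be the space of continuous radial functions with norm $\sup|w|/\log(2+|z|)$. By (2.4), the operator $\phi\mapsto L_0[e^Z\phi]$ is compact on $X$. By Lemma 5(ii), $\mathsf A=I-L_0e^Z$ is therefore invertible.

By (2.6), the map $\mathcal N(w)=w-L_0F_p(w)$ is $C^1$ on $\{\|w-Z\|_X\le1/8\}$. Taylor's formula gives
$$\|D\mathcal N(w)-\mathsf A\|\le C(\|w-Z\|_X+1/p),\qquad \mathcal N(Z)=\tfrac1{2p}L_0[Z^2e^Z]+O(p^{-2}).$$
So $\mathcal N$ has a unique zero $Z_p$ near $Z$, and
$$Z_p=Z+\eta_0/p+O(p^{-2})\ \text{ in }X,\qquad \eta_0=L_0[e^Z(\eta_0-Z^2/2)].$$
Define
$$\alpha_p=\frac1\gamma\int F_p(Z_p)=2n+O(1/p),\qquad\beta_p=\frac1\gamma\int\log|y|\,F_p(Z_p)=n\log a+O(1/p),$$
$$\varepsilon=e^{-(p+\beta_p)/\alpha_p},\qquad\bar M=(p\varepsilon^n)^{-1/(p-1)},\qquad\bar E=\bar M^2\int(1+Z_p/p)_+^{p+1}.$$
Then $\varepsilon\asymp e^{-p/(2n)}$, $\bar M\to\sqrt e$ and $\bar E\to E_*$.

For $s\in\mathbb R$ put $M(s)=\bar Me^{-\kappa s}$ and $z=x/(\varepsilon e^s)$, and set
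$$U_s(x)=M(s)\big(1+Z_p(z)/p\big),\qquad f_s=p(U_s)_+^p,\qquad W_s=p(U_s)_+^{p-1}.$$
We have $pM(s)^{p-1}(\varepsilon e^s)^n=1$. The equation $Z_p=\beta_p+LF_p(Z_p)$ and the choice of $\varepsilon$ give the exact identities
$$pU_s=\alpha_p\,s\,M(s)+Lf_s,\qquad\int f_s=\gamma\alpha_pM(s),\qquad p\int(U_s)_+^{p+1}=\bar Ee^{-2\kappa s}.\tag{2.7}$$

Let $\Lambda_s=-p\,\partial_sU_s/M(s)=\kappa(p+Z_p)+z\cdot\nabla Z_p$. As a function of $z$, it is $O(\log(2+|z|))$ and tends locally uniformly to $nY_0$. Differentiating (2.7) in $s$ gives
$$L[W_s\Lambda_s]=\Lambda_s+\alpha_p(1-\kappa s),\qquad\int W_s\Lambda_s=\gamma\alpha_p\kappa.\tag{2.8}$$

*Remark.* By (2.5), $\int e^Z(\eta_0-Z^2/2)=\frac12\int e^ZY_0Z^2$. Evaluating this beta integral gives $\alpha_p=2n(1-c_n/p)+O(p^{-2})$ with $c_n=n\sum_{i=m}^n1/i$. Since $c_4=13/3$, Theorem 1(e) reproduces the expansions in [LPTW, Theorem 1.1].

## 3. Concentration

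**Proposition 6.** *Let $u$ run through a sequence of solutions with $p\to\infty$ and bounded $E$. Along a subsequence there are local maxima $(x_1,\dots,x_k)\to\xi^*\in\mathcal C_k$, with $k\ge1$, such that*
$$M_j\to\sqrt e,\qquad w_j\to Z\ \text{ in }C^2_{loc},\qquad E(u)\to kE_*.$$
*If the balls $B(\xi^*_j,4d_0)$ are disjoint and contained in $\Omega$, then*
$$w_j\le-(2n-\tfrac18)\log\langle z\rangle+C\quad\text{for }|z|\le d_0/\delta_j,\tag{3.1}$$
*and $p|u|\le C$ outside $\bigcup_jB(x_j,d_0)$.*

*Proof.* Extend $u$ by zero, and put $W=pu_+^{p-1}$ and $\mu=pu_+^p$. Splitting at the level $u=1/2$ shows that $\int W+\int\mu\le C$. By (2.1), for every $t>0$,
$$p|\nabla u(x)|\le Ct^{n-1}\sup_{B(x,t)}\mu+C/t.\tag{3.2}$$

**Step 1: selection of peaks.** Suppose that $\delta=W(x')^{-1/n}\to0$ and that $W\le2^nW(x')$ on $B(x',R\delta)$, with $R\to\infty$. Then $\liminf u(x')\ge1$. Let $w$ be the rescaling (1.4) at $x'$. By (3.2), $|\nabla w|\le C$ on $B_{R-1}$. Since $w=-p$ outside the rescaled domain, $d(x')/\delta\to\infty$.

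We have $(-\Delta)^mw=F_p(w)$ and $\int F_p(w)\le C$. So a subsequence converges in $C^n_{loc}$ to a Lipschitz solution of $(-\Delta)^mw=e^w$ with finite mass. By the classification theorem, $u$ has a local maximum within $O(\delta)$ of $x'$ at which the rescaling tends to $Z$. Call such a point a peak.

A peak of height $M_j$ carries energy at least $cM_j^2$ in $B(x_j,\delta_j)$. From $u=\mathsf Gu_+^p$ we get $(\max u)^{p-1}\ge c$, so the argument applies at a global maximum. In particular $u\le C$.

Suppose peaks $x_1,\dots,x_k$ have been found with $|x_i-x_j|/\delta_i\to\infty$ for $i\ne j$. Put $\ell(x)=\min_i|x-x_i|$. If $\max\ell^nW\to\infty$ along a subsequence, the argument above applies at a maximum point $x'$ of $\ell^nW$, with $R\delta=\ell(x')/2$. Also $|x'-x_i|/\delta_i\to\infty$, because $\ell^nW$ is bounded on $B(x_i,R\delta_i)$ for each fixed $R$. So we obtain a further separated peak.

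The energy bound stops this process. By (3.2), we then have
$$\ell^nW+\ell^n\mu+p\,\ell\,|\nabla u|\le C.\tag{3.3}$$

**Step 2: decay.** Put $r_i=\min\{d(x_i),\min_{j\ne i}|x_i-x_j|\}$, so that $r_i/\delta_i\to\infty$. Let $x=x_i+\delta_iz$ with $|x-x_i|\le r_i/2$. By (2.2),
$$M_iw_i(z)=\frac1\gamma\int\log\frac{|x_i-y|}{|x-y|}\,\mu(y)\,dy+O(1).$$
The logarithm is at most $\log(1+\ell(x)/|x-y|)$, whose integral against $\mu$ is bounded by (3.3).

Fix $R$ so that $B(x_i,R\delta_i)$ has $\mu$-mass at least $\gamma(2n-\frac18)M_i$. For $|z|\ge2R$, the logarithm is at most $\log(2R/|z|)\le0$ on that ball. This proves the inequality in (3.1) for $|z|\le r_i/(2\delta_i)$. In particular (2.6) applies there.

**Step 3: separation.** Suppose $r=\min_ir_i=r_1\to0$. Pass to a subsequence and rescale by $r$ around $x_1$, with limit domain $D$. Let $I$ be the set of indices $j$ for which $y_j=\lim(x_j-x_1)/r$ is finite. These are distinct points of $D$, and $|I|\ge2$ if $D=\mathbb R^n$.

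For $j\in I$ we have $r\le r_j\le Cr$. By Step 2, the rescaled restriction of $\mu$ to $B(x_j,r/2)$ tends to a point mass $2n\gamma\lim M_j$ at $y_j$. Also $r^nW\to0$ on $\partial B(x_1,r/2)$.

We claim that for each fixed $R$,
$$r^nW\to0\quad\text{uniformly on }\{|x-x_1|\le Rr,\ \ell(x)\ge r/4\}.\tag{3.4}$$
Any such $x$ is joined to a point $x'\in\partial B(x_1,r/2)$ by a path in $\{\ell\ge r/4\}\subset\mathbb R^n$ of length $O(r)$. By (3.3), $u(x')\ge u(x)-C/p$. If $r^nW(x)\ge c$, then $u(x)\ge1/2$, and so $W(x')\ge c'W(x)$. This contradiction proves (3.4).

Fix $i\in I$. Take a cutoff $\chi$ supported in $B(x_i,r/2)$, equal to $1$ on $B(x_i,r/4)$, with $|\nabla\chi|\le C/r$. Integration by parts and (3.4) give
$$r\iint\chi(x)\nabla_xG(x,y)\,\mu(x)\mu(y)=r\int\chi\mu\,p\nabla u=-\frac{rp}{p+1}\int u\mu\nabla\chi\to0.$$
On the left, the singular part of the kernel integrated against $\chi\mu(x)\,\chi\mu(y)$ vanishes by antisymmetry. By (2.1), points $y$ in the set (3.4) contribute $o(1)$, and points with $|y-x_1|\ge Rr$ contribute $O(1/R)$. Lemma 4(i) now gives (2.3), which is impossible. Hence $r\ge c>0$.

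**Step 4: heights and energy.** Integrating (3.3) along paths to the exterior of $\Omega$ gives $p|u|\le C$ outside the balls $B(x_j,d_0)$. With (3.1) and (2.6), Green's formula at $x_j$ becomes
$$pM_j=\frac1\gamma\log\frac1{\delta_j}\int_{B(x_j,d_0)}\mu+O(1).\tag{3.5}$$
The integral equals $(2n\gamma+o(1))M_j$. Hence $\log(1/\delta_j)=p/(2n)+o(p)$, which means $M_j\to\sqrt e$. Dominated convergence gives $E(u)\to kE_*$. ∎

## 4. The constrained problem

In §§4–5, $\xi$ ranges over an arbitrary compact subset of $\mathcal C_k$, and $s$ over a bounded subset of $\mathbb R^k$. All estimates are uniform. Choose $d_0$ so that the balls $B(\xi_j,4d_0)$ are disjoint and contained in $\Omega$. Put
$$B_j=B(\xi_j,d_0),\qquad\varepsilon_j=\varepsilon e^{s_j},\qquad z_j=\frac{x-\xi_j}{\varepsilon_j},\qquad\omega_b=\varepsilon^{-n}\sum_j\langle z_j\rangle^{-n-b}\quad(b>0).$$
By (2.1), $\int|G(x,\cdot)|^i\omega_b\le Cp^i$ for $i=1,2$.

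Suppose $|q|\le C\omega_{3/2}$, and let $A_l=\gamma^{-1}\int_{B_l}q$. Then
$$\mathsf Gq=L[1_{B_j}q]+\sum_lg_{jl}A_l+O(\varepsilon\langle z_j\rangle)\quad\text{in }B_j,\tag{4.1}$$
and $\mathsf Gq=O(1)$ outside $\bigcup B_j$. Indeed, $h$ is Lipschitz on $B_j\times B_j$, and $g$ is Lipschitz on $B_j\times B_l$ for $l\ne j$. Also $\int_{B_l}|y-\xi_l||q|\le C\varepsilon$, and $|q|\le C\varepsilon^{3/2}$ outside the balls.

### 4.1. The approximate solution

Let $U_j,f_j,W_j,\Lambda_j$ be the functions of §2.3 with parameter $s_j$, centred at $\xi_j$. Put
$$f=\sum_jf_j,\qquad V_{\xi,s}=p^{-1}\mathsf Gf.$$
By (2.7) and (4.1),
$$pV_{\xi,s}=pU_j+\alpha_p\Big(\sum_lg_{jl}M(s_l)-s_jM(s_j)\Big)+O(\varepsilon\langle z_j\rangle)\quad\text{in }B_j.\tag{4.2}$$
The bracket vanishes exactly when (1.2) holds. From now on take $s=s(\xi,\kappa)$, and write $V=V_\xi=V_{\xi,s}$ and $W=pV_+^{p-1}$.

Outside the balls, $|V|\le C/p$. Together with (4.2) and (2.6), this gives
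$$|pV_+^p-f|\le C\varepsilon\,\omega_{3/4}\ \text{ in }\Omega,\qquad|W-W_j|\le C\varepsilon\,\omega_{3/4}\ \text{ in }B_j,\tag{4.3}$$
and, for each fixed integer $i$,
$$p\,u_+^{p-i}\le C\omega_{7/4}\qquad\text{whenever }\|u-V\|_\infty\le1/p.\tag{4.4}$$

### 4.2. The constraints

Fix a nonzero, radially nonincreasing function $0\le\rho\in C_c^\infty(B_1)$. Let $\tilde Z=Z(t\,\cdot)$ with $t>0$. Then $\int\nabla\rho\otimes\nabla\tilde Z$ is a positive multiple of the identity. For $b>0$,
$$\partial_1(\rho*\tilde Z)(be_1)=\int_{y_1>0}\big[\rho(y-be_1)-\rho(y+be_1)\big]\partial_1\tilde Z\,dy<0.$$
Therefore
$$0\text{ is the only critical point of }\rho*\tilde Z,\text{ and it is nondegenerate.}\tag{4.5}$$

Define
$$\zeta_j=\varepsilon^{-n}(\nabla\rho)\Big(\frac{\cdot-\xi_j}\varepsilon\Big),\qquad\zeta=(\zeta_1,\dots,\zeta_k),\qquad\mathcal H_\xi=\Big\{\phi\in\mathcal H:\int\zeta\phi=0\Big\}.$$
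We have $\mathsf G\zeta_j=(L\nabla\rho)((\cdot-\xi_j)/\varepsilon)+O(\varepsilon)$. So $\mathsf G\zeta$ is bounded, and the matrix $S=\int\zeta\otimes\mathsf G\zeta$ tends to a positive multiple of the identity. Put
$$\tilde G(x,y)=G(x,y)-\mathsf G\zeta(x)\cdot S^{-1}\mathsf G\zeta(y)=G(x,y)+O(1).$$
The associated operator $\tilde{\mathsf G}$ is $\mathsf G$ followed by the orthogonal projection onto $\mathcal H_\xi$. Explicitly,
$$\tilde{\mathsf G}q=\mathsf G(q+c\cdot\zeta),\qquad c=-S^{-1}\int\zeta\,\mathsf Gq,\qquad|c|\le C\|q\|_1.\tag{4.6}$$

### 4.3. A spectral gap

The operator $\mathsf K\phi=\tilde{\mathsf G}(W\phi)$ is compact, self-adjoint and nonnegative on $L^2(W\,dx)$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be its eigenvalues.

**Lemma 7.** *For large $p$, we have $\sigma_k\ge cp$ and $\sigma_{k+1}\le p/(p+1)$.*

*Proof.* On $B(\xi_j,\varepsilon)$ we have $W\asymp\varepsilon^{-n}$. For $\phi=\sum t_j1_{B(\xi_j,\varepsilon)}$ this gives
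$$\int W\phi^2\le C|t|^2,\qquad\int W\phi\,\mathsf K\phi\ge(c\log(1/\varepsilon)-C)|t|^2.$$
Hence $\sigma_k\ge cp$.

Now consider any sequence with $p\to\infty$ and
$$\phi=\lambda\mathsf K\phi,\qquad\int W\phi^2=1,\qquad0<\lambda\le1+1/p.$$
We may assume that $\xi$ converges and that $\lambda\to\bar\lambda\in[0,1]$. By (4.6), $\phi=\mathsf Gq$ with $q=\lambda W\phi+c\cdot\zeta$ and $|c|\le C$. Thus $\int q^2/\omega_{3/2}\le C$.

*Compactness.* The Cauchy–Schwarz inequality gives $|\phi|\le C$ outside the balls, and
$$|\phi(x)-\phi(\xi_j)|\le C\Big(\int|g(x,\cdot)-g(\xi_j,\cdot)|^2\omega_{3/2}\Big)^{1/2}\le C\log(2+|z_j|)\quad\text{in }B_j.$$
The normalization then bounds $\phi(\xi_j)$, and so $|q|\le C\omega_{3/2}$.

Put $\phi_j(z)=\phi(\xi_j+\varepsilon_jz)$ and $q_j(z)=\varepsilon_j^n(1_{B_j}q)(\xi_j+\varepsilon_jz)$. Then (4.1) reads
$$\phi_j=A_j\log(1/\varepsilon_j)+Lq_j+\sum_lg_{jl}A_l+O(\varepsilon\langle z\rangle).$$
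Taking $z=0$ shows that $A_j=O(1/p)$. Along a subsequence, $A_j\log(1/\varepsilon_j)\to a_j$ and $\phi_j\to\bar\phi_j$ locally uniformly, where
$$\bar\phi_j=a_j+L\bar q_j,\qquad\bar q_j=\bar\lambda e^Z\bar\phi_j+\vartheta_j,\qquad\int\bar q_j=0.$$
Here $\vartheta_j$ is a linear combination of the components of a dilate of $\nabla\rho$. The constraints make $\bar\phi_j$ orthogonal to these components.

By dominated convergence, $\sum_j\int e^Z\bar\phi_j^2=1$. Lemma 5(i) leaves two cases. In the first, $\bar\lambda=0$ and every $\bar\phi_j$ is constant. In the second, $\bar\lambda=1$ and $\bar\phi_j=b_jY_0$, since the constraints remove the translation modes.

*The second case is impossible.* Choose $j$ with $b_j\ne0$. Letting $|z|\to\infty$ gives $a_j=-b_j$, and so $pA_j\to-2nb_j$.

Multiply (4.1) by $W_j\Lambda_j$ and integrate over $B_j$. By (2.8) and $A_l=O(1/p)$,
$$\int_{B_j}W_j\Lambda_j\phi=\int_{B_j}q\Lambda_j+\gamma\alpha_pA_j+O(p^{-2}).$$
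The integral $\int\zeta_j\Lambda_j$ vanishes by parity. So (4.3) gives
$$(1-\lambda)\int_{B_j}W_j\Lambda_j\phi=\gamma\alpha_pA_j+O(p^{-2}).$$
The integral on the left tends to $2n^2\gamma b_j/(n+1)$. Hence $p(\lambda-1)\to2(n+1)$, which contradicts $\lambda\le1+1/p$.

Finally, suppose $\sigma_{k+1}>p/(p+1)$ along a sequence. Then $k+1$ orthonormal eigenfunctions fall into the first case. Their limits are $k+1$ nonzero orthogonal vectors in $\mathbb R^k$, which is absurd. ∎

### 4.4. The nonlinear problem

**Proposition 8.** *For large $p$, the equation $u=\tilde{\mathsf G}u_+^p$ has exactly one solution $u_\xi\in C(\bar\Omega)$ with $\|u_\xi-V_\xi\|_\infty\le p^{-5}$. It satisfies*
$$\|u_\xi-V_\xi\|_\infty\le Cp^2\varepsilon.$$
*For any fixed $r$ and large $p$, it is $C^r$ in $\xi$ with values in $\mathcal H\cap C(\bar\Omega)$. The restriction of $J''(u_\xi)$ to $\mathcal H_\xi$ is nondegenerate and has index $k$.*

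*Proof.* Let $\mathcal F(u)=u-\tilde{\mathsf G}u_+^p$ on $C(\bar\Omega)$, so that $D\mathcal F(V)=I-\mathsf K$. By Lemma 7, $(I-\mathsf K)^{-1}$ has norm at most $p+1$ on $L^2(W)$. Since $\|\mathsf K\phi\|_\infty\le Cp\|\phi\|_{L^2(W)}$, we obtain $\|D\mathcal F(V)^{-1}\|\le Cp^2$ on $C(\bar\Omega)$.

By (4.4), $\|D^2\mathcal F\|\le Cp^2$ on the ball $\|u-V\|_\infty\le1/p$. By (4.2) and parity, $p\int\zeta V=O(\varepsilon)$. So (4.3) and (4.6) give
$$\mathcal F(V)=p^{-1}\big[(\mathsf G-\tilde{\mathsf G})f+\tilde{\mathsf G}(f-pV_+^p)\big]=O(\varepsilon).$$
The contraction principle gives existence, uniqueness and the estimate. It also gives
$$\|D\mathcal F(u)^{-1}\|\le Cp^2\qquad\text{for }\|u-V\|_\infty\le p^{-5}.\tag{4.7}$$
Smoothness follows from the implicit function theorem.

On $\mathcal H_\xi$, the form $J''(u)$ is represented by $\phi\mapsto\phi-\tilde{\mathsf G}(pu_+^{p-1}\phi)$. It has index $k$ at $u=V$, by Lemma 7. By (4.7) it stays nondegenerate along the segment from $V$ to $u_\xi$, so its index does not change. ∎

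By uniqueness, $u_\xi$ is permutation-invariant and does not depend on the compact set chosen.

## 5. The reduced function

Since $u_\xi\in\mathcal H_\xi$ is a critical point of $J|_{\mathcal H_\xi}$, we have $J'(u_\xi)u_\xi=0$. Thus $pJ(u_\xi)=(\frac12-\frac1{p+1})E(u_\xi)$. Define
$$\Phi_p(\xi)=\frac1{2\kappa}\Big(k-\frac{E(u_\xi)}{\bar E}\Big).$$
This is an affine function of $J(u_\xi)$ with negative slope.

### 5.1. Proof of Theorem 1(b)

By (2.7), (4.2), (4.4) and Proposition 8,
$$E(u_\xi)=\bar E\sum_je^{-2\kappa s_j}+O(p^3\varepsilon).$$
Hence
$$|\Phi_p-\Psi^\kappa|\le Cp^4\varepsilon.\tag{5.1}$$
We claim that for every $R$ there is an $N$ such that, for large $p$,
$$\|\Phi_p\|_{C^R}\le Cp^N.\tag{5.2}$$

Fix $\xi^0$. Take cutoffs $\chi_j\in C_c^\infty(B(\xi_j^0,2d_0))$ equal to $1$ on $B(\xi_j^0,d_0)$. For $\xi$ near $\xi^0$, define the diffeomorphism
$$T_\xi(x)=x+\sum_j\chi_j(x)(\xi_j-\xi_j^0)$$
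of $\bar\Omega$.

Every $\xi$-derivative of positive order of $G(T_\xi x,T_\xi y)$ is bounded uniformly in $x,y$. For the logarithmic part, note that $T_\xi x-T_\xi y$ is affine in $\xi$, has $\xi$-derivative $O(|x-y|)$, and has length at least $|x-y|/2$. For the regular part, the derivative vanishes unless $x$ or $y$ lies in a fixed compact subset of $\Omega$, and there $h$ is smooth.

Next, $\zeta\circ T_\xi$ is independent of $\xi$, and $\det DT_\xi=1$ on its support. So $(\mathsf G\zeta)\circ T_\xi$ and $S^{-1}$ have $\xi$-derivatives of all orders bounded uniformly in $p$. Consequently the kernel
$$K_\xi(x,y)=\tilde G(T_\xi x,T_\xi y)\det DT_\xi(y)$$
and each of its $\xi$-derivatives are bounded by $C\log(2+|x-y|^{-1})$.

The function $v_\xi=u_\xi\circ T_\xi$ solves
$$v-\int K_\xi(\cdot,y)\,v_+^p(y)\,dy=0.$$
By (4.4), all derivatives of the left side of order at most $R$ in $(\xi,v)$ have norm $O(p^R)$ at $(\xi^0,u_{\xi^0})$. By (4.7), the inverse of the $v$-derivative has norm $O(p^2)$. Repeated implicit differentiation therefore bounds the $\xi$-derivatives of $v_\xi$ at $\xi^0$, in $C(\bar\Omega)$, by powers of $p$. Since
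$$E(u_\xi)=p\int(v_\xi)_+^{p+1}\det DT_\xi,$$
another use of (4.4) proves (5.2).

Take $\mathcal U\Subset\mathcal U'\Subset\mathcal C_k$. Apply the interpolation inequality
$$\|F\|_{C^r(\mathcal U)}\le C\|F\|_{C^0(\mathcal U')}^{1-r/R}\|F\|_{C^R(\mathcal U')}^{r/R}$$
to $F=\Phi_p-\Psi^\kappa$, with $R$ so large that $(1-r/R)/(2n)>\theta$. Then (5.1) and (5.2) give (b). ∎

### 5.2. Critical points, and proof of Theorem 1(d)

For $u=u_\xi$ put
$$\mathcal R_j(t)=\int\rho(y-t)\,p\,u(\xi_j+\varepsilon y)\,dy.\tag{5.3}$$
The $j$-th constraint, centred at $\xi_j+\varepsilon t$, holds for $u$ exactly when $\nabla\mathcal R_j(t)=0$. By (4.2) and Proposition 8,
$$\nabla\mathcal R_j-\sqrt e\,\nabla\big(\rho*Z(e^{-s_j}\cdot)\big)\to0\quad\text{in }C^1_{loc}.\tag{5.4}$$

Differentiating $\int\zeta u_\xi=0$ in $\xi$ gives
$$\int\zeta\otimes\partial_\xi u_\xi=(p\varepsilon)^{-1}\operatorname{diag}\big(D^2\mathcal R_j(0)\big).$$
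This matrix is invertible, by (4.5) and (5.4). So the $nk$ derivatives $\partial_\xi u_\xi$ form a basis of a space $\mathcal T$ with $\mathcal H=\mathcal H_\xi\oplus\mathcal T$.

By (4.6), $J'(u_\xi)\phi=c(\xi)\cdot\int\zeta\phi$, and this vanishes on $\mathcal H_\xi$. Therefore
$$\nabla\Phi_p(\xi)=0\iff c(\xi)=0\iff u_\xi\text{ solves (P)}.\tag{5.5}$$
At such a point, differentiation gives
$$J''(u_\xi)[\partial_\xi u_\xi,\phi]=\partial_\xi c\cdot\int\zeta\phi=0\qquad\text{for }\phi\in\mathcal H_\xi.$$
So the splitting is orthogonal for $J''(u_\xi)$. On $\mathcal H_\xi$ the form is nondegenerate with index $k$. On $\mathcal T$ it is the Hessian of $\xi\mapsto J(u_\xi)$, which is a negative multiple of $D^2\Phi_p(\xi)$. This proves (d). ∎

### 5.3. Injectivity

Suppose $u_\xi=u_{\xi'}=u$. Since $pu(\xi_i')^{p-1}\ge c\varepsilon^{-n}$, (4.4) shows that each $\xi_i'$ lies within $C\varepsilon$ of some $\xi_j$. After a permutation, $\xi_j'=\xi_j+\varepsilon t_j$ with $|t_j|\le C$ and $\nabla\mathcal R_j(t_j)=0$. By (4.5) and (5.4), $\mathcal R_j$ has only one critical point in $\{|t|\le C\}$ for large $p$. Hence $t_j=0$.

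## 6. Every bounded-energy solution is obtained

Let $u$ run through a sequence as in Proposition 6. Use the notation of §4 with centres $x=(x_1,\dots,x_k)$, and put $D_j=\{|z|\le d_0/\delta_j\}$.

**Step 1: the profile.** We claim that
$$|w_j-Z_p|\le C\delta_j\langle z\rangle\quad\text{on }D_j.\tag{6.1}$$

By (2.1), (2.2) and Proposition 6, the function $pu-L[1_{B_j}\mu]$ has bounded gradient in $B_j$. So on $D_j$,
$$w_j=L_0[1_{D_j}F_p(w_j)]+R,\qquad R(0)=0,\quad|\nabla R|\le C\delta_j.$$
By (2.6), $Z_p$ satisfies an equation of the same form. Thus $\eta=w_j-Z_p$ satisfies $\eta=L_0[1_{D_j}b\eta]+R'$, where $R'$ obeys the same bounds as $R$. Here
$$0\le b=\int_0^1F_p'(Z_p+t\eta)\,dt\le C\langle z\rangle^{-n-7/4},\qquad b\to e^Z\ \text{ locally uniformly}.$$

Let $N=\max_{D_j}|\eta|/\langle z\rangle$, and suppose $N/\delta_j\to\infty$ along a subsequence. By (2.4),
$$|\eta|/N\le C\log(2+|z|)+o(1)|z|.$$
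So the maximum defining $N$ is attained in a bounded set. A further subsequence of $\eta/N$ converges in $C^1_{loc}$ to a nonzero solution of $\bar\eta=L_0[e^Z\bar\eta]$ with at most logarithmic growth. Since $\bar\eta(0)=0$ and $\nabla\bar\eta(0)=0$, this contradicts Lemma 5(ii). Hence (6.1) holds.

**Step 2: the scales.** By (6.1), $\int_{B_j}\mu=\gamma M_j(\alpha_p+O(\delta_j))$. Then (3.5) gives $\log(1/\delta_j)=p/\alpha_p+O(1)$. So $\delta_j=\varepsilon e^{s_j'}$ with $s'$ bounded, and $M_j=M(s_j')$ by (1.4).

Let $f$ be the source built from $(x,s')$. By (6.1), $|\mu-f|\le C\varepsilon\,\omega_{3/4}$. Hence
$$\|u-V_{x,s'}\|_\infty\le C\varepsilon.$$
Evaluate (4.2) at $x_j$, where $u=U_j$. This shows that $s'$ solves (1.2) at $x$ up to an error $O(p\varepsilon)$. Therefore
$$s'=s(x,\kappa)+O(p\varepsilon).\tag{6.2}$$

**Step 3: the centres.** Define $\mathcal R_j$ by (5.3) for this $u$, with centre $x_j$. It satisfies (5.4) with $s_j'$ in place of $s_j$. By (6.1) and the radial symmetry of $Z_p$, we have $\nabla\mathcal R_j(0)=O(\varepsilon)$. So by (4.5), $\mathcal R_j$ has a critical point $t_j=O(\varepsilon)$. Put $\xi_j=x_j+\varepsilon t_j$. Then
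$$u\in\mathcal H_\xi,\qquad|\xi-x|\le C\varepsilon^2.\tag{6.3}$$

Since $|\partial_sf|+\varepsilon|\partial_\xi f|\le C\omega_{3/2}$, we have $\|\partial_sV_{\xi,s}\|_\infty+\varepsilon\|\partial_\xi V_{\xi,s}\|_\infty\le C$. It follows that
$$\|u-V_\xi\|_\infty\le Cp\varepsilon\le p^{-5}.$$
Also $u=\mathsf Gu_+^p\in\mathcal H_\xi$, so $u=\tilde{\mathsf G}u_+^p$. By Proposition 8, $u=u_\xi$.

**End of the proof of Theorem 1.** By (5.5), $\nabla\Phi_p(\xi)=0$. The estimate in (b) holds on every compact subset of $\mathcal C_k$, so $\nabla\Psi(\xi^*)=0$. With Proposition 6 and Lemma 4(iii), this proves (a). It also shows that $\xi\in\mathcal U$ for large $p$.

We have $E(u_\xi)\to kE_*$ uniformly on $\mathcal U$. So the map in (c) is well defined by (5.5), and it is injective by §5.3. If surjectivity failed along a sequence $p\to\infty$, Proposition 6 and Steps 1–3 would give a contradiction. The same subsequence argument gives (e) from (6.1)–(6.3). ∎

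**Proof of Corollary 2.** By Theorem 1(c)–(e), it suffices to find the critical points of $\Phi_p$ near $\xi^*$ and the inertia of their Hessians. Part 1 follows from (b) and the analytic implicit function theorem applied to $\nabla\Psi^\kappa=0$.

For parts 2 and 3, write $\xi=\xi^*+y+y'$, with $y\in\ker D^2\Psi(\xi^*)$ and $y'$ orthogonal to this kernel. Solve $\partial_{y'}\Phi_p=0$ for $y'$, and call the resulting value $\varphi_p(y)$. At corresponding critical points, the inertia of $D^2\Phi_p$ is that of the invertible block of $D^2\Psi(\xi^*)$ plus that of $D^2\varphi_p$. Let $\Gamma(y)$ parametrize the set $\{\partial_{y'}\Psi=0\}$. By (1.3) and (b),
$$\varphi_p=\Psi\circ\Gamma-\kappa\,\Theta\circ\Gamma+O(\kappa^2)\quad\text{in }C^3.$$

In part 2, $\Gamma$ parametrizes $\mathcal M$. So $\kappa^{-1}(\varphi_p-\Psi(\xi^*))\to-\Theta\circ\Gamma$ in $C^2$, and the claim follows.

In part 3, put $y=tv$. On a fixed small interval, $\varphi_p'''$ has the sign of $\partial_v^3\Psi(\xi^*)$, and so does $\varphi_p'$ at the endpoints. The extreme value of $\varphi_p'$ inside the interval is $-\kappa\,\partial_v\Theta(\xi^*)+O(\kappa^2)$. Hence $\varphi_p'$ has no zero if $\tau<0$. If $\tau>0$, it has exactly two zeros, both simple, and $\varphi_p''$ has opposite signs at them. ∎

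## 7. Proof of Theorem 3

Here $n=4$. Let $u$ be any solution, and put $v=pu$, $\mu=\Delta^2v=pu_+^p$ and $E=\int u\mu$. We use the theorem of Grunau, Robert and Sweers [GRS]: there are $c_1\ge0$ and $c_2>0$ such that
$$c_2^{-1}H\le G+c_1d(x)^2d(y)^2\le c_2H,\qquad H(x,y)=\log\Big(1+\frac{d(x)^2d(y)^2}{|x-y|^4}\Big).\tag{7.1}$$
In particular $|G|\le CH$.

### 7.1. Weighted bounds

The Pohozaev identity reads
$$\frac12\int_{\partial\Omega}(x\cdot\nu)(\Delta u)^2=\frac4{p+1}\int_\Omega u_+^{p+1}.$$
It gives $\int_{\partial\Omega}(\Delta v)^2\le CE$.

Let $-\Delta T=1$ in $\Omega$ and $T=0$ on $\partial\Omega$, so that $T\ge cd$. Since $\int\Delta v=0$, Green's identity gives $\int T\mu=-\int_{\partial\Omega}\partial_\nu T\,\Delta v$. Hence
$$\int d(x)\mu(x)\,dx\le C\sqrt E.\tag{7.2}$$

For $z\in\partial\Omega$ and $x\in\Omega$, define
$$P(z)=\int\frac{d(y)^2}{|z-y|^4}\,\mu(y)\,dy,\qquad N(x)=\int\frac{d(x)^2d(y)^2}{(d(x)+|x-y|)^4}\,\mu(y)\,dy.$$
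Integrate the lower bound in (7.1) against $\mu$, divide by $d(x)^2$, and let $x\to z$ along the normal. Fatou's lemma and (7.2) give $cP(z)\le\frac12\Delta v(z)+C\sqrt E$. Thus $\int_{\partial\Omega}P^2\le CE$.

If $|z-x|\le2d(x)$, then $N(x)\le16d(x)^2P(z)$. These $z\in\partial\Omega$ form a set of area at least $cd(x)^3$. So
$$N(x)^2\le Cd(x)\int_{\partial\Omega\cap B(x,2d(x))}P^2.$$
By Fubini's theorem,
$$\int_\Omega N^2d^{-9/2}\le C\int_{\partial\Omega}P(z)^2\int_\Omega|x-z|^{-7/2}\,dx\,d\sigma(z)\le CE.$$
The $\mu$-mass of $B(x,\frac34d(x))$ is at most $CN(x)$. On $B(x,\frac12d(x))$, the functions $N$ and $d$ are comparable to their values at $x$. Averaging over these balls gives
$$\int N\mu\,d^{-1/2}\le C\int N^2d^{-9/2}\le CE.\tag{7.3}$$

### 7.2. A local estimate

**Lemma 9.** *For $p\ge p_0$ and $x\in\Omega$:*

(i) *If $u(x)\ge\frac12d(x)^{-\kappa}$, then $N(x)\ge c\,d(x)^{-\kappa}$.*

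(ii) *For every $t\in(0,1)$, $\ u(x)\le C_t\,d(x)^{-\kappa}+tN(x)$.*

*Proof.* Put $\tilde u(y)=d(x)^\kappa u(x+d(x)y)$, $\tilde\mu=p\tilde u_+^p$ and $\tilde N=d(x)^\kappa N(x)$. Then $\Delta^2\tilde u=\tilde u_+^p$ in the unit ball, and $\int_{|y|<3/4}\tilde\mu\le C\tilde N$.

The mean of $H(\cdot,y)$ over $B(x,\frac34d(x))$ is at most a constant times the kernel defining $N(x)$. To check this, treat the cases $|x-y|\le\frac78d(x)$ and $|x-y|>\frac78d(x)$ separately. Hence $\int_{|y|<3/4}p|\tilde u|\le C\tilde N$. Interior estimates for biharmonic functions now give
$$p\tilde u=L[1_{\{|y|<3/4\}}\tilde\mu]+R,\qquad|R|+|\nabla R|\le C\tilde N\quad\text{for }|y|\le\tfrac12.\tag{7.4}$$

We may assume $\tilde u(0)\ge1/2$. Let $y_0$ maximize $(\frac12-|y|)^\kappa\tilde u(y)$ over $|y|\le\frac12$. Put $M=\tilde u(y_0)\ge\tilde u(0)$ and $\sigma=\frac12(\frac12-|y_0|)$. Then
$$\tilde\mu\le CpM^p\ \text{ on }B(y_0,\sigma),\qquad4\sigma\ge\big(\tilde u(0)/M\big)^{(p-1)/4}.$$

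(i) Let $r=\frac14(2M)^{-p}$, so that $r\le\sigma$. Evaluate (7.4) at $y_0$ and split the integral at distance $r$:
$$pM\le C(pM^pr^4+\tilde N)\log(1/r)\le C(p2^{-p}+\tilde N)\,p\log(4M).$$
Since $M/\log(4M)\ge c$ for $M\ge1/2$, we get $\tilde N\ge c$ for large $p$.

(ii) We may assume $\tilde u(0)\ge\max\{1,t\tilde N\}$. Then $\delta=(pM^{p-1})^{-1/4}\le\sigma/2$ for large $p$. On $B(y_0,\delta)$, (7.4) gives
$$p|\nabla\tilde u|\le C(pM^p\delta^3+\tilde N/\delta)\le C_tM/\delta.$$
So $\tilde u\ge M(1-1/p)$ on $B(y_0,\delta/C_t)$, and the $\tilde\mu$-mass of $B(y_0,\delta)$ is at least $c_tM$. By (7.4),
$$pM\ge c_tM\log(1/\delta)-C\tilde N.$$
Thus $\log(1/\delta)\le C_tp$, and therefore $\tilde u(0)\le M\le C_t$. ∎

### 7.3. Conclusion

Let $\Omega'=\{u\ge\frac12d^{-\kappa}\}$. Outside $\Omega'$ we have $u_+^{p-1}\le2^{1-p}d^{-4}$. Hardy's inequality on $H_0^2(\Omega)$ gives
$$\int_{\Omega\setminus\Omega'}u\mu\le2^{1-p}p\int\frac{u^2}{d^4}\le C2^{-p}\,p\int|\Delta u|^2=C2^{-p}E.$$

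On $\Omega'$ apply Lemma 9(ii), and split the term $d^{-\kappa}\mu$ at $d=\eta<1$. Where $d<\eta$, use Lemma 9(i) and (7.3). Where $d\ge\eta$, use (7.2). This gives
$$\int_{\Omega'}u\mu\le t\int N\mu+C_t\int_{\{d<\eta\}}N\mu+C_{t,\eta}\sqrt E\le\big(Ct+C_t\eta^{1/2}\big)E+C_{t,\eta}\sqrt E.$$
Choose $t$ small, then $\eta$ small, then $p_0$ large. We obtain $E\le\frac12E+C\sqrt E$, and so $E\le C$. ∎
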